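# Beyond Universality to All Orders: Convergence of the Effective Field Theory for Three-Body Recombination

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider three identical bosons with a large scattering length and short-range S-wave pair interactions. We show that the effective field theory for this system can be renormalized to all orders, with finitely many three-body parameters at each order, and that the renormalized perturbation series converges to the exact amplitude. The truncation error falls geometrically with the order. The result covers recombination at threshold, atom-dimer scattering below breakup, and the positions of the Efimov loss features. It holds for either sign of the effective range. The additional three-body parameter found at next-to-leading order by Ji, Phillips and Platter is the first correction in this convergent series.

## I. Introduction

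Efimov showed that three bosons behave universally when their scattering length $a$ is much larger than the range $\ell$ of their interaction [1,2]. At $|a|=\infty$ the trimer energies form a geometric sequence with ratio $e^{-2\pi/s_0}$, where $s_0=1.00624$. At finite $a$ the same symmetry produces minima and resonances in the recombination rate of a cold gas. Short-range effective field theory (EFT) reproduces these results at leading order (LO) with one three-body parameter [3]. It organizes the corrections in powers of $\ell Q$, where $Q\sim1/|a|$ is the momentum scale of the process.

Ji, Phillips and Platter found that a second three-body parameter enters at next-to-leading order (NLO) when $a$ is varied [4,5]. Its running was determined numerically in Ref. [6]. At fixed $a$ the calculation has been taken one order further, where an energy-dependent force is needed [7]. Power-counting rules for all orders were given in Refs. [8–10]. Of these, the renormalization-group analysis of Barford and Birse [9] is closest to the present work.

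These studies determine the order at which a term appears, but they do not bound its coefficient. They therefore leave open whether the series converges, and whether its sum is the true amplitude. We know of no earlier proof of either statement. Ref. [4] also asked whether the effective range $r_s$ can be iterated to all orders. For $r_s>0$ a direct resummation produces a spurious deep pole [11].

Our main result is that the renormalized series converges to the exact amplitude for sufficiently small $\ell Q$. For any $\theta>0$, the terms of order $D$ and higher sum to at most a constant times $[C(\ell Q)^{1-\theta}]^D$, with $C$ independent of $D$. This differs from iterating the range at a fixed cutoff $\Lambda$, where the expansion parameter is $\ell\Lambda$ and individual terms diverge with $\Lambda$. Here every term is independent of the cutoff.

## II. Effective Field Theory

We set $\hbar=m=1$ and take the total energy $E\le0$. For spectator momentum $p$, let $x=\sqrt{3p^2/4-E}$. We write the inverse dimer propagator as

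$$-\frac1a+x-\frac{r_s}{2}x^2+\dots=(x-\gamma)\,[1-R(x,\gamma)],\qquad R=\sum_{N\ge1}R_N. \tag{1}$$

Here $\gamma\approx1/a$ locates the dimer or virtual-state pole, and $R_1=r_s(x+\gamma)/2$. Each $R_N$ is a homogeneous polynomial of degree $N$ in $(x,\gamma)$. We assume that the moduli of its coefficients sum to at most $\ell^N$. Thus the effective-range expansion converges, and its parameters may depend analytically on the detuning.

The S-wave atom-dimer amplitude for incoming momentum $k$ obeys the Skorniakov–Ter-Martirosian (STM) equation [3,12],

$$\mathcal A(p)=Z(p,k)+\frac2\pi\int dq\,q^2\,\frac{Z(p,q)\,\mathcal A(q)}{(x_q-\gamma)[1-R(x_q,\gamma)]}, \tag{2}$$

$$Z=\frac{\sqrt3\pi}{4pq}(K+W),\qquad K=\frac{4}{\sqrt3\pi}\ln\frac{p^2+pq+q^2-E}{p^2-pq+q^2-E}.$$

The contour passes below the dimer pole in the usual way. It leaves the origin along $\arg q=-\pi/12$ and rejoins the real axis at $q=3Q$, where $Q=\max(|\gamma|,\sqrt{-E})>0$.

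We use the exponential form of the rapidity variable of Refs. [13,14]:

$$y=\frac x2+\frac{\sqrt3}{4}p,\qquad \bar y=\frac x2-\frac{\sqrt3}{4}p=-\frac{E}{4y},\qquad \chi_m(p)=y^m-\bar y^m .$$

All mode indices $m,i,j,l$ below are odd integers. The argument of the logarithm in $K$ equals $f(y_</y_>)/f(\bar y_</y_>)$, with $f(z)=(1+z+z^2)/(1-z+z^2)$. Expanding $\ln f$ gives

$$K=\sum_{m>0}\beta_m\,\chi_m(p_<)\,y_>^{-m},\qquad \beta_m=\frac{16\sin(\pi m/2)\sin(\pi m/6)}{\sqrt3\,\pi m}. \tag{3}$$

Wang has used these odd modes to study the zero-range trimer near threshold [15].

We cut off Eq. (2) at $y=\Lambda$ and allow a general three-body force,

$$W=\sum_{m,m'>0}\beta_m\,w_{mm'}(\gamma,E)\,\frac{\chi_m(p)\chi_{m'}(q)}{\Lambda^{m+m'}}. \tag{4}$$

The matrix $w$ is any bounded operator on square-summable sequences that is analytic near $\gamma=E=0$. It may be complex, to describe decay into deep dimers. Since $\chi_m/p$ is a polynomial in $p^2$ and $E$, Eq. (4) contains contact forces with any number of derivatives. The usual coupling $H$ corresponds to $w_{11}$.

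Equations (1)–(4) define the theory whose exact amplitude we expand. We take $\Lambda=\epsilon/\ell$, where $\epsilon$ is a small fixed number chosen below. A larger cutoff can be lowered to this value by eliminating the intervening shell, provided the equation on that shell is uniquely solvable at $\gamma=E=0$. This changes only $w$.

## III. The Three-Body System

We first turn Eq. (2) into a system of ordinary differential equations. Define

$$1+V=\Big(1-\frac\gamma x\Big)(1-R),\qquad \phi=\frac{p\,\mathcal A}{1+V}.$$

Let $d\nu$ be $\phi\,dy/y$ plus a point mass $\sqrt3\pi/(4k)$ at momentum $k$. Then Eq. (2) reads $p\mathcal A=\int(K+W)\,d\nu$.

Introduce a matching scale $\mu=2Q/\epsilon<\Lambda$. For $\mu\le y\le\Lambda$ and $m>0$, set

$$M_m(y)=\int_{y'<y}\chi_m\,d\nu,\qquad c_m=y^m\Big[\int_y^\Lambda y'^{-m}d\nu+\sum_{m'}\frac{w_{mm'}M_{m'}(\Lambda)}{\Lambda^{m+m'}}\Big],$$

$$c_{-m}=(\bar y/y)^mc_m-y^{-m}M_m. \tag{5}$$

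The sequence $c$ is square summable and continuous in $y$. We denote its halves with positive and negative indices by $c_\pm$. A dot will denote $y\,\partial_y$. For both signs of $m$, Eqs. (3)–(5) give

$$\dot c_m=mc_m-\phi,\qquad (1+V)\phi=\sum_m\beta_mc_m. \tag{6}$$

The three-body force enters only through the boundary condition

$$c_+=w\,(\Theta c_+-c_-)\quad\text{at }y=\Lambda,\qquad \Theta=\mathrm{diag}\,(\bar y/y)^m. \tag{7}$$

Below the matching scale,

$$p\mathcal A(p)=\int_{y'<\mu}K\,d\nu+\sum_{m>0}\beta_m\,\mu^{-m}\chi_m(p)\,c_m(\mu). \tag{8}$$

This is the STM equation with cutoff $\mu$, and its last term is the three-body force at that cutoff. Conversely, Eqs. (6)–(8), together with Eq. (5) at $y=\mu$, integrate back to Eq. (2).

For $V=0$ the exponents of Eq. (6) solve $I(s)=1$, where

$$I(s)=\sum_m\frac{\beta_m}{m-s}=\frac{8}{\sqrt3}\,\frac{\sin(\pi s/6)}{s\cos(\pi s/2)}.$$

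The roots are easily counted. At $s=2n\ge6$, the function $s\cos(\pi s/2)-(8/\sqrt3)\sin(\pi s/6)$ has sign $(-1)^n$, so there is a root in each interval $(2n,2n+2)$. The same function vanishes with positive slope at $s=4$ and is negative at $s=5$, which gives two more roots. There is also the Efimov root $is_0$.

On the boundary of a large square $|\mathrm{Re}\,s|,|\mathrm{Im}\,s|\le2n$ we have $|I|<1$. Hence $1-I$ has as many zeros as poles inside, namely $2n$. The roots just found and their negatives are therefore all the roots, and all are simple. We label them by $\sigma_{-j}=-\sigma_j$ and

$$\sigma_1=is_0,\qquad\sigma_3=4,\qquad\sigma_5=4.465,\qquad\sigma_7=6.818,\ \dots$$

At a root $\cos(\pi\sigma_j/2)=O(1/j)$. It follows that $\sigma_j=j+O(1/j)$ and $\rho_j\equiv1/I'(\sigma_j)=O(1/j)$. Cauchy's formula on the same squares gives

$$\frac1{1-I(s)}=1+\sum_j\frac{\rho_j}{\sigma_j-s}. \tag{9}$$

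Now let $u=Tc$, with $T_{jm}=\beta_m/(m-\sigma_j)$. The off-diagonal part of $T$ is Hilbert–Schmidt, and $I(\sigma_j)=1$ implies $T_{jj}\to1$. So $T-1$ is compact. Partial fractions show that the bounded matrix $\rho_j/(m-\sigma_j)$ is a right inverse of $T$, and hence its inverse. Equation (6) becomes

$$\dot u=(\mathcal D+B)u,\qquad \mathcal D=\mathrm{diag}\,\sigma_j,\qquad B_{ij}=v\rho_j,\qquad v=\frac{V}{1+V}, \tag{10}$$

with $(1+V)\phi=\sum_j\rho_ju_j$. Equation (9) at $s=m$ shows that this step is reversible.

The LO, or zero-range, theory has $R=W=0$ and $\Lambda=\infty$. Its solutions are required to be bounded at large $y$, with

$$\phi\longrightarrow\text{const}\times\big(g_0\,y^{is_0}-y^{-is_0}\big). \tag{11}$$

The number $g_0$ is the usual three-body parameter.

## IV. Beyond Leading Order

We make one assumption about the short-distance physics.

**(A)** At $\gamma=E=0$, the homogeneous form of Eq. (2) has no nonzero solution with $\phi=\text{const}\times y^{is_0}+o(1)$ as $y\to0$. The constant may be zero.

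This excludes an additional fine tuning, such as a compact trimer exactly at threshold when $|a|=\infty$.

**Theorem.** *Fix $0<\theta<1$. There is an $\epsilon>0$, depending only on $\theta$, with the following property. Every theory (1)–(4) that satisfies (A) determines a value of $g_0$. Let $0\le p\le2Q$ and $Q\le x_k\le2Q$. Suppose that the zero-range problem with this $g_0$ has no homogeneous solution at $(\gamma,E)$. Then there are terms $\mathcal A_d$, with $d$ in a discrete set of nonnegative orders, such that:*

1. *$\mathcal A_0$ is the zero-range amplitude.*
2. *Each $\mathcal A_d$ is cutoff independent. It depends on short-distance physics only through the $R_N$ with $N\le d$ and finitely many three-body couplings of order at most $d$.*
3. *Whenever the square bracket below is less than one,*

$$\Big|\mathcal A-\sum_{d<D}\mathcal A_d\Big|\le\sum_{d\ge D}|\mathcal A_d|\le\frac{C}{Q^2}\big[C(\ell Q)^{1-\theta}\big]^D\quad\text{for all }D. \tag{12}$$

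*The constant $C$ depends on $\theta$, on the theory, and on an upper bound for the LO resolvent $\|\mathbb K_0^{-1}\|$ of Sec. IV C. It is otherwise independent of $Q$, and it is independent of $D$.*

In the proof we set $\Lambda=1$ and $\eta=\theta/9$. The value of $C$ may change from line to line.

### A. Normal form

We simplify Eq. (10) by a convergent change of variables. This is an infinite-dimensional version of the Poincaré–Dulac–Levelt normal form [16]. The obstacle is that the $\sigma_j$ approach the integers, so the denominators $n-\sigma_i+\sigma_j$ of perturbation theory can be arbitrarily small. We avoid dividing by the small ones.

Let $\hat\sigma_j$ be the nearest integer if $\sigma_j$ lies within $\eta$ of one, and let $\hat\sigma_j=\sigma_j$ otherwise. Only finitely many roots are of the second kind. For integer $n$, call $(n,i,j)$ *resonant* if $n=\hat\sigma_i-\hat\sigma_j$. All other triples satisfy

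$$|n-\sigma_i+\sigma_j|\ge\delta\,(1+|n-i+j|), \tag{13}$$

with $\delta>0$ depending only on $\eta$.

To see this, consider three cases. If both roots are of the first kind, the left side is at least $1-2\eta$. If only one is, it is at least the amount by which the other root's distance from the integers exceeds $\eta$. If neither is, only finitely many values occur modulo integers. The linear growth follows because $\sigma_j-j$ is bounded.

Put $X=\gamma/y$ and $Y=E/y^2$, so that $x=y(1-Y/4)$. Then $v$ is a power series without constant term,

$$v=\sum_\alpha v^\alpha X^{n_1}Y^{n_2}y^N,\qquad\alpha=(n_1,n_2,N).$$

The index $N$ counts powers of $\ell$, and the monomial is proportional to $y^n$ with $n=N-n_1-2n_2$. Since $\ell=\epsilon$ in these units, $\sum_\alpha\epsilon^{n_1+2n_2}|v^\alpha|=O(\epsilon)$.

For matrix-valued series of the same form, define two norms,

$$\|F\|_h=\sum_\alpha\epsilon^{n_1+2n_2}\sup_{i,j}\frac{(1+|n-i+j|)^h\,|F^\alpha_{ij}|}{|\rho_j|},\qquad h=0,1.$$

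The number $S=\sup_r\sum_l|\rho_l|/(1+|l-r|)$ is finite by the Cauchy–Schwarz inequality. Summing over the intermediate index gives

$$\|FF'\|_0\le S\|F\|_1\|F'\|_0,\qquad\|FF'\|_1\le2S\|F\|_1\|F'\|_1. \tag{14}$$

The second bound uses $|n+n'-i+j|\le|n-i+l|+|n'-l+j|$. In the domain $|X|\le\epsilon$, $|Y|\le\epsilon^2$, $y\le1$, the Hilbert–Schmidt norm of $F$ is at most $C\|F\|_1$.

We seek $\psi=(1+F)u$ obeying

$$\dot\psi=(\mathcal D+\Gamma)\psi, \tag{15}$$

where $\Gamma$ has only resonant entries and $F$ has only nonresonant ones. Write $\mathcal LF=\dot F-[\mathcal D,F]$. This operation multiplies $F^\alpha_{ij}$ by $n-\sigma_i+\sigma_j$. Equation (15) follows from

$$\mathcal LF-\Gamma=-B-FB+\Gamma F. \tag{16}$$

The left side, $J=\mathcal LF-\Gamma$, determines both $F$ and $\Gamma$. Equation (13), and the boundedness of $n-i+j$ on resonant triples, give $\|F\|_1+\|\Gamma\|_1\le C\|J\|_0$. Also $\|B\|_0=O(\epsilon)$. By Eq. (14), the right side of Eq. (16) is therefore a contraction on the ball $\|J\|_0\le2\|B\|_0$ when $\epsilon$ is small. Hence Eq. (16) has a solution with

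$$\|F\|_1+\|\Gamma\|_1=O(\epsilon).$$

Equation (16) respects the grading by $N$. The terms of degree $N$ thus involve only $R_1,\dots,R_N$.

The termwise differentiation used here is legitimate. The rows of $F$ are absolutely summable, and those of $\mathcal LF$ are square summable. So

$$(y\partial_y-\mathcal D)Fu=(\mathcal LF)u+F(\dot u-\mathcal Du)$$

holds whenever $u$ is square summable and $\dot u-\mathcal Du$ is a bounded sequence. By Eq. (14), $(1+F)^{-1}-1$ also has finite $\|\cdot\|_1$ norm, so the same rule takes Eq. (15) back to Eq. (10). In summary,

$$\psi=Pc,\qquad P=(1+F)T=\sum_{N\ge0}y^NP_N(X,Y),\qquad\sum_N\|P_N\|\le C, \tag{17}$$

where $P$ is invertible and $P-1$ is compact.

Resonance means that $\Gamma_{ij}(y)=y^{\hat\sigma_i-\hat\sigma_j}\Gamma_{ij}(1)$. The rescaled components $\hat\psi_j=y^{-\hat\sigma_j}\psi_j$ therefore obey an equation with constant coefficients. Its solution is

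$$\hat\psi(y)=e^{\mathcal N\ln y}\,\psi(1),\qquad\mathcal N(\gamma,E)=\mathrm{diag}(\sigma_j-\hat\sigma_j)+\Gamma(1). \tag{18}$$

The operator $\mathcal N$ is analytic near $\gamma=E=0$. We choose $\epsilon$ so that $\|\mathcal N\|\le2\eta$.

To justify uniqueness in Eq. (18), weight the $j$th component by $\min(1,\mu^{\mathrm{Re}\,\hat\sigma_j})$. Then $\hat\psi$ is continuous in the weighted space for $\mu\le y\le1$. The operator $\mathcal N$ is bounded there, because the weights change a resonant entry by a factor of at most $\max(1,\mu^n)$, and $\Gamma$ converges at both $y=1$ and $y=\mu$.

We will use three consequences of the resonance condition.

- **(N1)** The modes $j=1$ and $j=-1$ decouple from each other and from the rest. Their entries in $\mathcal N$ vanish at $\gamma=E=0$.
- **(N2)** At $\gamma=E=0$ only terms with $n>0$ occur in $\Gamma$, so $\mathcal N_{-+}=0$.
- **(N3)** For $R=0$ only terms with $n<0$ occur. The modes $j\ge3$ then obey a closed system.

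### B. The three-body couplings

Equation (7) gives $c_+=\mathcal Wc_-$ at $y=1$, with $\mathcal W=-(1-w\Theta)^{-1}w$ bounded and analytic near $\gamma=E=0$. Thus $\psi_-(1)=(P_{-+}\mathcal W+P_{--})c_-$. The operator in parentheses is the identity plus a compact operator.

Suppose it had a null vector at $\gamma=E=0$. By (N2) and Eq. (18), this vector would extend to a solution on $0<y\le1$ with $\psi_-=0$, $\psi_1\propto y^{is_0}$, and all other components vanishing as $y\to0$. Reversing the changes of variables would give a solution forbidden by (A). The operator is therefore invertible near $\gamma=E=0$, and Eq. (7) takes the form

$$\psi_+(1)=U(\gamma,E)\,\psi_-(1),$$

with $U$ bounded and analytic.

Let $\Phi=e^{\mathcal N\ln\mu}$. At the matching scale this condition becomes

$$\psi_i(\mu)=\sum_{j>0}\mu^{\hat\sigma_i+\hat\sigma_j}\,G_{ij}\,\psi_{-j}(\mu),\qquad i>0, \tag{19}$$

$$G=(\Phi_{++}U+\Phi_{+-})(\Phi_{-+}U+\Phi_{--})^{-1}.$$

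We define the renormalized three-body couplings, and their orders, by

$$G_{ij}=\sum_{n_1,n_2}g_{ij}^{n_1n_2}(\mu)\,\gamma^{n_1}E^{n_2},\qquad d=\mathrm{Re}(\hat\sigma_i+\hat\sigma_j)+n_1+2n_2. \tag{20}$$

There are $O(D^4)$ couplings of order at most $D$. The only one with $d<1$ is $g_0\equiv g_{11}^{00}$. By (N1) and (N2), it equals $U_{11}(0,0)$ and does not run.

We now bound all the others at once. At $\gamma=E=0$, (N2) gives $\Phi_{-+}=0$ and $\|\Phi_{--}^{-1}\|\le\mu^{-2\eta}$. For complex $|\gamma|\le r$ and $|E|\le r^2$, Duhamel's formula gives

$$\|\Phi(\gamma,E)-\Phi(0,0)\|\le Cr\,|\ln\mu|\,\mu^{-2\eta}\le Cr\mu^{-3\eta}.$$

The inverse in $G$ therefore exists for $r=\mu^{5\eta}/C$, and $\|G\|\le C\mu^{-4\eta}$ in that polydisc. The polydisc contains the physical point when $\mu$ is small. Cauchy's estimates now yield

$$|g_{ij}^{n_1n_2}(\mu)|\le C\mu^{-4\eta}(C\mu^{-5\eta})^{n_1+2n_2}\le(C\mu^{-\theta})^d,\qquad d\ge1. \tag{21}$$

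Since $Q<\mu$, a coupling of order $d$ contributes at most $(C\mu^{1-\theta})^d$ to the matrix in Eq. (19). The constant is independent of $d$, which is the fact needed for convergence.

### C. Convergence

Equations (8) and (19), with Eqs. (5) and (17) at $y=\mu$, form a closed linear system

$$\mathbb K\Psi=\mathbb S,\qquad\Psi=(\mathcal A,\,c_+(\mu)).$$

The source $\mathbb S$ comes from the point mass in $d\nu$. We measure $\Psi$ in units of $\mu$, with the supremum norm for $\mathcal A$ on the contour below $\mu$ and the Hilbert norm for $c_+$.

On this contour the kernel of the integral operator in Eq. (2), with $W=0$, is bounded. This includes $E=0$ and $E=-\gamma^2$. Furthermore,

$$|\chi_m(p)/p|\le\sqrt3\,\mu^{m-1},\qquad\mu^{-m}M_m(\mu)=O(1/m).$$

These bounds show that $\mathbb K$ is the identity plus a compact operator.

Now expand $1/(1-R)$, $P$ and $G$ by order, adding orders in products. This gives $\mathbb K=\sum_d\mathbb K_d$ and $\mathbb S=\sum_d\mathbb S_d$. Equations (1), (17) and (21), with the polynomial bound on the number of couplings, imply

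$$\sum_d\lambda^{-d}\big(\|\mathbb K_d\|+\|\mathbb S_d\|\big)\le C_1,\qquad\lambda=C\mu^{1-\theta}. \tag{22}$$

We next identify the order-zero problem. Its boundary condition is $\psi_1=\mu^{2is_0}g_0\psi_{-1}$, with $\psi_j=0$ for $j\ge3$. For $R=0$ the normal form holds for all $y\ge\mu$, and $F\to0$ as $y\to\infty$.

By (N3), the modes $j\ge3$ obey a closed system with exponents at least 4 and $\|\Gamma\|<1$. They are therefore bounded if and only if they vanish at $\mu$. In that case the modes $j\le-3$ decay, while $\psi_{\pm1}\propto y^{\pm is_0}$. Since $\rho_{-1}=-\rho_1$, this is exactly condition (11).

Thus $\mathbb K_0\Psi_0=\mathbb S_0$ is equivalent to the zero-range STM equation, which proves item 1. The hypothesis of the theorem and the Fredholm alternative make $\mathbb K_0$ invertible.

The higher terms are those of strict perturbation theory:

$$\Psi_d=\mathbb K_0^{-1}\Big(\mathbb S_d-\sum_{0<d'\le d}\mathbb K_{d'}\Psi_{d-d'}\Big). \tag{23}$$

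Put $b=\|\mathbb K_0^{-1}\|$ and $\lambda_*=\lambda\max(1,2bC_1)$. Every nonzero order is at least one, so

$$\sum_{d>0}\lambda_*^{-d}\|\mathbb K_0^{-1}\mathbb K_d\|\le\tfrac12,\qquad\text{and hence}\qquad\sum_d\lambda_*^{-d}\|\Psi_d\|\le2bC_1.$$

If $\lambda_*<1$, the series converges to the unique solution of $\mathbb K\Psi=\mathbb S$. Its tail is at most $2bC_1\lambda_*^D$.

Every solution of Eq. (2) satisfies this system. A homogeneous solution would have $\Psi=0$, and would then vanish everywhere by Eq. (18). Since Eq. (2) is a Fredholm equation, it has exactly one solution, and that solution is the sum of the series. Equation (8) carries the estimate from the contour to real $p$. Restoring units, with $\mu/\Lambda=2\ell Q/\epsilon^2$, gives Eq. (12).

### D. Removing the cutoff

Differentiating the definition of $G$ gives the renormalization-group equation

$$\mu\frac{dG}{d\mu}=\mathcal N_{+-}+\mathcal N_{++}G-G\mathcal N_{--}-G\mathcal N_{-+}G. \tag{24}$$

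The coefficient of $\gamma^{n_1}E^{n_2}$ in $\mathcal N_{ij}$ has order $n_1+2n_2+\hat\sigma_i-\hat\sigma_j\ge0$. Equation (24) is therefore homogeneous in the order. The running of a coupling of order $d$ involves only data of order at most $d$.

Multiply each $R_N$ by $\tau^N$ and each coupling by $\tau^d$. This multiplies $\mathcal A_d$ by $\tau^d$. Given any $\mu'>\mu$, the normal form extends to $y=\mu'$ for sufficiently small $\tau>0$. The STM equations with cutoffs $\mu$ and $\mu'$ are then equivalent, provided their couplings are related by Eq. (24).

The two equations give the same function of $\tau$, and so the same terms $\mathcal A_d$. Since $\mu'$ is arbitrary, the cutoff can be removed at every order. Together with Eq. (23), this proves item 2 and completes the proof.

## V. Three-Body Recombination

The rate for recombination into the shallow dimer follows from the amplitude at $E=0$ and $k=2\gamma/\sqrt3$. Keeping the full dimer propagator and residue in the formula of Ref. [5] gives

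$$\alpha=\frac{512\pi^2}{\sqrt3}\,\frac{|\mathcal A(0)|^2}{[1-R(0,\gamma)]^2\,[1-R(\gamma,\gamma)]}.$$

The theorem shows that the EFT expansion of $\alpha$ converges. It applies equally to atom-dimer scattering below breakup, where $x_k=\gamma=Q$.

The positions of the loss features also have convergent expansions. The orders $d$ are generated by 1 and finitely many noninteger $\hat\sigma_j$. Introduce one bookkeeping variable for each generator $e$. By Eq. (22), $\mathbb K$ and $\mathbb S$ are analytic in these variables in a polydisc with radii $\lambda^{-e}$. They are also analytic in $\gamma\ne0$ along $E=0$ and along $E=-\gamma^2$.

A recombination minimum is a zero of $\mathcal A(0)$. Near a nondegenerate three-atom or atom-dimer resonance, eliminating the complement of the null vector of $\mathbb K_0$ likewise leaves a scalar analytic equation. For a simple LO zero, the analytic implicit function theorem makes its position analytic in a polydisc with radii $(C\lambda)^{-e}$. The expansions of $a_{*0}$, $a_*'$ and $a_*$, in the notation of Ref. [4], therefore converge geometrically for sufficiently shallow features.

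The first terms reproduce known results. At order one, Eq. (20) contains the single coupling $g_{11}^{10}$, which is the additional parameter of Ref. [4]. Order two adds $g_{11}^{20}$ and the energy-dependent coupling $g_{11}^{01}$ of Refs. [7,8]. Order three adds two more. Other channels enter from order four, and the first noninteger order is $4.465$. Our list is sufficient rather than minimal: we have neither imposed time reversal nor removed the couplings of the spurious root $\sigma_3=4$ [17].

As a check, we compute the NLO running. At $E=0$, the relevant terms of $v$ are $-\gamma/y-r_sy/2-r_s\gamma$. Equation (16) gives $F_{1j}=-v_n\rho_j/(n-\sigma_1+\sigma_j)$ for the terms $v_ny^n$ with $n=\pm1$. Inserting this into $\Gamma_{11}=(B+FB)_{11}$ and summing with Eq. (9), we find at this order

$$\mathcal N_{11}=-\mathcal N_{-1,-1}=-\rho_1\,r_s\gamma\;\mathrm{Re}\frac1{1-I(1+is_0)}=i\,\frac{0.4773}{1.3528}\,r_s\gamma .$$

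This amounts to replacing $s_0$ by $s_0(1+0.3507\,r_s/a)$. It agrees with the coefficient $0.351$ obtained numerically in Ref. [6].

Finally, Sec. IV C uses only the bounds on $R_N$ and on the couplings. We may therefore keep $r_s$ alone, and set all couplings except $g_0$ to zero at the scale $\mu$. The resulting series converges for small $|r_s|Q$, for either sign of $r_s$. In this scheme the effective range can be iterated to all orders, and the spurious pole near $x=2/r_s$ never enters.

## VI. Conclusion

We have extended the NLO renormalization of Ji, Phillips and Platter to all orders. We have also shown that the resulting series converges geometrically to the exact amplitude of any theory of the form (1)–(4) that has no additional fine tuning. The essential step is to keep nearly resonant terms in the running of the couplings, where they act through a bounded operator. We make no claim about schemes that divide by these small denominators.

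The result is limited to S-wave pair interactions with a convergent effective-range expansion, and to $E\le0$. Higher two-body partial waves and the nonanalytic terms generated by a van der Waals tail are not included. We have not evaluated $C$, so the theorem does not decide whether a particular measured feature, such as the lowest atom-dimer resonance in $^7$Li, lies inside the domain of convergence. It does establish that this domain is not empty, and that within it the EFT can be made arbitrarily accurate by going to higher order.
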